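\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{mytheorem}{Theorem}
\newtheorem{mycorollary}[mytheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[Dirichlet-to-Neumann maps of measurable metrics]{The topological content of the Dirichlet-to-Neumann map for bounded measurable metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a smooth metric, the Dirichlet-to-Neumann map for differential forms determines the Betti numbers of a manifold. We find exactly what it determines when the metric is only bounded and measurable in the interior. In every odd dimension $n\ge3$, two manifolds with the same connected boundary carry such metrics with the same complete Dirichlet-to-Neumann map if and only if their real cohomologies have the same image in the cohomology of the boundary. In even dimensions we prove the same for the parts of the map which do not involve the middle degree. The metrics are uniformly elliptic, and contain a collar which shields the interior exactly from harmonic fields of every degree other than $n/2$.
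\end{abstract}

\maketitle

\section{Introduction}

How much of the topology of a compact oriented Riemannian $n$-manifold $M$ can be read from the boundary values of its harmonic forms? Calder\'on's Dirichlet-to-Neumann map \cite{Cal} was extended to forms by Joshi and Lionheart \cite{JL}, whose operator is called $\Pi$, and by Belishev and Sharafutdinov \cite{BS}, whose operator is called $\Lambda$. For smooth metrics, $\Lambda$ determines the Betti numbers \cite{BS} and part of the cup product \cite{Sh}. Sharafutdinov and Shonkwiler \cite{SS} showed that $\Pi$ determines $\Lambda$, obtained the Betti numbers from the kernel of one of its blocks, and asked whether this complete map yields the cohomology ring. Analytic metrics are determined by data on forms \cite{KLU,JW}, and a recent preprint \cite{OA1} proves that for $n\ge3$ the scalar map determines every smooth metric up to isometry. That settles the question in the smooth category.

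Calder\'on posed his problem for bounded measurable coefficients, and Hodge theory remains valid for bounded measurable metrics \cite{Tel}. Uniqueness holds for bounded conductivities in the plane \cite{AP}. In higher dimensions there are distinct bounded conductivities on a ball with the same scalar map \cite{OA2,CJLT}, and H\"older counterexamples with partial data \cite{DKN}. These examples concern functions on a fixed manifold, while the cloaking constructions which change the topology \cite{GLU,GKLU} use degenerate metrics. None of them decides whether a uniformly elliptic metric can hide even one Betti number from $\Pi$.

We call a measurable metric \emph{bounded} if it lies between two positive multiples of a smooth one. When boundary measurements are made, we also require it to be smooth near the boundary. Let $I^k(M)$ be the image of $H^k(M;\R)$ in $H^k(\partial M;\R)$. These spaces are visible in the kernel of $\Lambda$ for every bounded metric. Our main result is that in odd dimensions nothing else is visible.

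\begin{mytheorem}\label{thm:odd}
Let $n\ge3$ be odd, and let $M_1,M_2$ be compact connected oriented $n$-manifolds with the same connected oriented boundary. The following are equivalent.
\begin{enumerate}
\item $M_1$ and $M_2$ carry bounded metrics with the same operator $\Pi$.
\item $M_1$ and $M_2$ carry bounded metrics with the same operator $\Lambda$.
\item $I^k(M_1)=I^k(M_2)$ for all $k$.
\end{enumerate}
\end{mytheorem}

For example, (3) holds when $M_2$ is the connected sum of $M_1$ with any closed oriented manifold. So the complete Dirichlet-to-Neumann map determines neither the Betti numbers nor the fundamental group, and it does not determine the cup product even when the Betti numbers are known. When the boundary is a sphere, one collar serves for all manifolds.

\begin{mycorollary}\label{cor:sphere}
For odd $n\ge3$ there is a bounded metric on $S^{n-1}\times[0,1]$ with the following property. If one end is filled with a compact connected oriented manifold $Y$ carrying any bounded metric, then the operator $\Pi$ at the other end depends only on the volume of $Y$.
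\end{mycorollary}

Write $\Pi_k$ and $\Lambda_k$ for the operators on $k$-forms. The substantial implication in Theorem~\ref{thm:odd} is a case of the following.

\begin{mytheorem}\label{thm:all}
Let $n\ge3$ be arbitrary, and let $M_1,M_2$ be as above and satisfy (3). Then they carry bounded metrics, equal near the boundary, for which the operators $\Lambda_k$ agree whenever $k+1\ne n/2$, and the operators $\Pi_k$ agree whenever $n/2\notin\{k-1,k,k+1\}$.
\end{mytheorem}

The source of these results is a complete failure of unique continuation. Recall that $\alpha$ is a \emph{harmonic field} if $d\alpha=0$ and $d\star\alpha=0$. The examples of Pli\'s \cite{Pl} and Miller \cite{Mi} produce one solution of a scalar equation with vanishing Cauchy data. We need a full set of such solutions in each degree.

\begin{mytheorem}\label{thm:shield}
Let $\Sigma$ be a closed connected oriented manifold of dimension $n-1\ge2$. There is a bounded metric on $\Sigma\times[0,1]$ such that, for every $p\ne n/2$, each exact $L^2$ form of degree $p$ has the same trace on $\Sigma\times\{0\}$ as a harmonic field $\alpha$ satisfying $i^*\alpha=0$ and $i^*\!\star\alpha=0$ on $\Sigma\times\{1\}$.
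\end{mytheorem}

The Cauchy data of harmonic fields make the matrix $\int\alpha_i\wedge\star\alpha_j$ symmetric and positive. In the intermediate degrees, Theorem~\ref{thm:shield} rests on the fact that finitely many Cauchy data obey no other constraint.

\begin{mytheorem}\label{thm:finite}
Let $2\le p<n/2$. Let $\alpha_1,\dots,\alpha_N$ and $\beta_1,\dots,\beta_N$ be closed forms of degrees $p$ and $n-p$ on the unit cube, bounded by $K$, with $\int\alpha_i\wedge\beta_j=\delta_{ij}$. Then there are a bounded metric, with bounds depending only on $n$, $N$ and $K$, and harmonic fields $\hat\alpha_i$ such that $\hat\alpha_i$ and $\star\hat\alpha_i$ have the same boundary traces as $\alpha_i$ and $\beta_i$.
\end{mytheorem}

The maximum principle rules this out for $p=1$. In that degree we prove instead that every resistor network of bounded geometry on a Whitney decomposition is exactly equivalent to a bounded conductivity (Theorem~\ref{thm:network}).

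Both constructions fill most of a cell with an island of high but fixed contrast, and repeat the process in the thin layer which remains. Simulating nonlocal couplings by insulated wires is an idea of Camar-Eddine and Seppecher \cite{CS}, and passing from approximate to exact finite-dimensional data by a degree argument goes back to Colin de Verdi\`ere \cite{CV}. Testing all solutions against special ones is also the mechanism of \cite{OA2}, where it equates their averages over a nested family of tori.

Two questions are left open. We do not treat the middle degree, where the Hodge star is conformally invariant, so Theorem~\ref{thm:odd} is not proved for even $n$. (For $n=2$, unique continuation shows that Theorem~\ref{thm:shield} fails in the middle degree.) Our metrics are also discontinuous, and we do not know whether continuous metrics can hide a Betti number.

\section{The operators $\Pi$ and $\Lambda$, and shields}

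Throughout, $n\ge3$. The operator $d$ is taken in the sense of distributions, and $\delta=\pm\star d\star$. For bounded metrics we use the de Rham theorem, the Hodge decomposition, and the compact embedding in $L^2$ of $\operatorname{dom}d\cap\operatorname{dom}\delta$ on a closed manifold \cite{Tel,Pi}. All of these are invariant under bi-Lipschitz maps. A closed $L^2$ form has \emph{zero trace} on part of the boundary if its extension by zero across that part is closed. Two closed forms have the same trace if their difference has zero trace.

For smooth boundary forms $\varphi$ and $\psi$ put
\begin{align*}
\mathcal P_k(\varphi,\psi)&=\min\{\|d\omega\|^2+\|\delta\omega\|^2: i^*\omega=\varphi,\ i^*\!\star\omega=\psi\},\\
\mathcal L_k(\varphi)&=\min\{\|d\omega\|^2: i^*\omega=\varphi\},
\end{align*}
where $\omega$ has degree $k$. In the second problem we may take $\delta\omega=0$. The minimizers then solve $\Delta\omega=0$ weakly and are smooth near $\partial M$. They need not be unique, but $d\omega$ and $\delta\omega$ are. As in \cite{SS}, we set $\Pi(\varphi,\psi)=(i^*\!\star d\omega,i^*\delta\omega)$ in the first problem and $\Lambda\varphi=i^*\!\star d\omega$ in the second. By Green's formula and polarization, knowing $\Pi_k$ is the same as knowing $\mathcal P_k$, and knowing $\Lambda_k$ is the same as knowing $\mathcal L_k$.

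Taking $\delta\omega=0$ shows that $\mathcal L_k(\varphi)=\min_\psi\mathcal P_k(\varphi,\psi)$. Moreover, $\mathcal L_k(\varphi)=0$ exactly when $\varphi$ is closed and its class lies in $I^k(M)$. This proves $(1)\Rightarrow(2)\Rightarrow(3)$ in Theorem~\ref{thm:odd}.

\begin{lemma}\label{lem:dual}
Let $\omega_0$ be a smooth form with the given boundary values, supported where the metric is smooth. Then, with $\xi,\eta\in L^2$,
\begin{align*}
\mathcal L_k&=\max_{\delta\xi=0}\big(2\langle d\omega_0,\xi\rangle-\|\xi\|^2\big),\\
\mathcal P_k&=\max_{\delta\xi=-d\eta\,\in L^2_{\rm loc}}\big(2\langle d\omega_0,\xi\rangle+2\langle\delta\omega_0,\eta\rangle-\|\xi\|^2-\|\eta\|^2\big).
\end{align*}
\end{lemma}

\begin{proof}
Each minimum is a squared distance to a subspace, so we need only identify the orthogonal complement. This is immediate for $\mathcal L_k$. For $\mathcal P_k$, suppose that $\langle\xi,d\omega\rangle+\langle\eta,\delta\omega\rangle=0$ for all compactly supported $\omega\in\operatorname{dom}d\cap\operatorname{dom}\delta$. If $\chi$ is an interior cutoff, then
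\[
|\langle\chi\xi,d\omega\rangle+\langle\chi\eta,\delta\omega\rangle|\le C\|\omega\|
\]
for all $\omega\in\operatorname{dom}d\cap\operatorname{dom}\delta$ on the double of $M$. Applying this to the exact and coexact parts of $\omega$ separately gives $\chi\eta\in\operatorname{dom}d$ and $\chi\xi\in\operatorname{dom}\delta$. Hence $\delta\xi+d\eta=0$. The converse is clear.
\end{proof}

Now let $C=\Sigma\times[0,1]$ carry a bounded metric. For $j=0,1$, let $Z_j^p$ be the space of closed $L^2$ forms of degree $p$ with zero trace on $\Sigma\times\{j\}$. Since $C$ has no cohomology relative to either end, the exact forms make up $Z_0^p+Z_1^p$, and
\begin{equation}\label{eq:perp}
(Z_0^p)^\perp=\star Z_1^{n-p},\qquad (Z_1^p)^\perp=\star Z_0^{n-p}.
\end{equation}
We call $C$ a \emph{$p$-shield} if the orthogonal projections onto $Z_0^p$ and $Z_1^p$ commute. Equivalently,
\begin{equation}\label{eq:shield}
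Z_1^p=(Z_1^p\cap Z_0^p)\oplus(Z_1^p\cap (Z_0^p)^\perp).
\end{equation}
By \eqref{eq:perp}, the last summand consists of the harmonic fields with zero Cauchy data on $\Sigma\times\{1\}$. Thus Theorem~\ref{thm:shield} asserts that some cylinder is a $p$-shield for every $p\ne n/2$.

Let $e(\varphi_0,\varphi_1)$ be the least squared norm of a closed $p$-form on $C$ with traces $\varphi_0$ and $\varphi_1$ on the two ends.

\begin{lemma}\label{lem:shield}
\begin{enumerate}
\item[(a)] A $p$-shield is an $(n-p)$-shield, and every cylinder is a $0$-shield.
\item[(b)] $C$ is a $p$-shield if and only if $e(\varphi_0,\varphi_1)=e_0(\varphi_0)+e_1(\varphi_1)$ for some quadratic forms $e_0,e_1$. It suffices to check this for exact forms. Each $e_j$ is bounded below on each cohomology class.
\item[(c)] A stack of cylinders, one of which is a $p$-shield, is a $p$-shield.
\item[(d)] Glue a $p$-shield $C$ along $\Sigma\times\{0\}$ to a compact manifold $Y$. If a $p$-form $\alpha$ on $C\cup Y$ and $\star\alpha$ are both exact, then $\alpha=0$ on $Y$.
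\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:perp} and $Z_0^0=0$. For (b), work in the orthogonal complement of $Z_0^p\cap Z_1^p$, and choose there representatives $\alpha_a$ depending linearly on $a\in H^p(\Sigma)$. The minimizers are the forms $\alpha_a+z_0+z_1$ with $z_j\in Z_j^p$. The pair $(a,z_1)$ is determined by $\varphi_0$, and $(a,z_0)$ by $\varphi_1$. The squared norm therefore splits exactly when $\langle z_0,z_1\rangle$ always vanishes, which is \eqref{eq:shield}. Part (c) follows from (b) by minimizing over the intermediate traces.

In (d), exactness of $\star\alpha$ makes $\alpha$ the closed form of least norm with its trace on $\Sigma\times\{1\}$. Its squared norm is at least $\|z_0\|^2+\|z_1\|^2+\|\alpha\|_Y^2$, and $z_0$, extended by zero, is a competitor.
\end{proof}

\section{Hiding the topology of $M$}

In this section we deduce Theorem~\ref{thm:all} and Corollary~\ref{cor:sphere} from Theorem~\ref{thm:shield}. Let $S$ be the cylinder given by that theorem, and let $J$ be the set of integers $0\le j\le n-1$ other than $n/2$.

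Suppose that $\partial Y=\Sigma$ and $j\in J$, and let $\varphi$ be a trace on the outer end of $S\cup Y$ whose class $a$ lies in $I^j(Y)$. By Lemma~\ref{lem:shield}(b), the least squared norm of a closed extension of $\varphi$ is
\begin{equation}\label{eq:q}
e_1(\varphi)+q_Y^j(a),\qquad q_Y^j(a)=\min_{d\alpha=0,\ [i^*\alpha]=a}\big(e_0(i^*\alpha)+\|\alpha\|_Y^2\big).
\end{equation}
Here $q_Y^j$ is a quadratic form on the finite-dimensional space $I^j(Y)$. The two lemmas below show that these forms are all that is seen of $Y$, and that they can be adjusted at will.

\begin{lemma}\label{lem:transplant}
Let $M_i$ consist of a fixed smooth collar followed by $S\cup S\cup Y_i$. If $I^j(Y_1)=I^j(Y_2)$ and $q^j_{Y_1}=q^j_{Y_2}$ for all $j\in J$, then the operators listed in Theorem~\ref{thm:all} agree.
\end{lemma}

\begin{proof}
Let $(\xi,\eta)$ attain the maximum for $\mathcal P_k$ in Lemma~\ref{lem:dual} on $M_1$. The $k$-form $d\eta=-\delta\xi$ is exact and coexact, so the outer shield makes it vanish on $S\cup Y_1$. There $\eta$ and $\star\xi$ are closed forms of degrees $k-1$ and $n-k-1$. By \eqref{eq:q} they can be replaced by closed forms on $S\cup Y_2$ with the same traces and no larger norms. The new pair is admissible on $M_2$, so $\mathcal P_k^{M_2}\ge\mathcal P_k^{M_1}$. Symmetry gives equality. For $\mathcal L_k$, the form $\star\xi$ is closed from the start, and the same replacement applies.
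\end{proof}

\begin{lemma}\label{lem:match}
If $Y_1,Y_2$ are connected and $I^j(Y_1)=I^j(Y_2)$ for all $j$, then they carry bounded metrics with $q_{Y_1}^j=q_{Y_2}^j$ for all $j\in J$.
\end{lemma}

\begin{proof}
Let $F$ be a cylinder with any bounded metric, placed between two copies of $S$. For $a\in H^j(\Sigma)$, let $s^j(F)(a)$ be the minimum, over closed forms $\alpha$ on $F$ in the class $a$, of $\|\alpha\|^2_F$ plus the terms $e_0$ and $e_1$ contributed by the two adjacent shield ends. Multiplying lengths in $S\cup F\cup S$ by $\lambda$ multiplies this by $\lambda^{n-2j}$.

Build $Y_1$ from a stack of such sandwiches with fillings $F_l$ and scales $\lambda_l$, then one more copy of $S$, then a core with a fixed metric. Build $Y_2$ in the same way, with the same scales and with fillings $F_l'$. The energy splits at every shield, so
\[
q_{Y_1}^j-q_{Y_2}^j=r^j+\sum_l\lambda_l^{n-2j}\big(s^j(F_l)-s^j(F_l')\big),
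\]
where $r^j$ depends only on the cores. The possible sums form a subgroup $G$ of $\bigoplus_{j\in J}\operatorname{Sym}^2H^j(\Sigma)^*$. It suffices to show that $G$ is the whole space.

Fix $F,F'$, and put $t^j=s^j(F)-s^j(F')$. The exponents $n-2j$ are distinct and nonzero. Hence $(\lambda_l)\mapsto(\sum_l\lambda_l^{n-2j})_{j\in J}$ is a submersion at any $\#J$ distinct positive scales. So $G$ contains an open subset of $\bigoplus_j\R t^j$, and therefore all of it.

It remains to see that the differences $t^j$ span $\operatorname{Sym}^2H^j(\Sigma)^*$ for each $j$. By Thom's theorem \cite{Th}, a multiple of any nonzero rational class in $H_j(\Sigma)$ is represented by a closed oriented submanifold $Z$ of the cylinder. For $j\ge1$ we may join its components by tubes; for $j=0$ or $j=n-1$ we simply take a point or $\Sigma$. Change a fixed metric conformally so that the squared norm of $j$-forms is multiplied by $K$ on a tubular neighborhood of $Z$. The $j$th cohomology of this neighborhood is one-dimensional, so $s^j(a)/K\to c\langle a,[Z]\rangle^2$ as $K\to\infty$, with $c>0$. These squares span.
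\end{proof}

Since attaching a collar does not change a manifold, the two lemmas prove Theorem~\ref{thm:all}, and with it Theorem~\ref{thm:odd}. If $\Sigma$ is a sphere, then $I^j(Y)=0$ for $j>0$, while $q_Y^0(1)$ is the volume of $Y$ plus a constant. So Corollary~\ref{cor:sphere} follows from Lemma~\ref{lem:transplant}.

By Lemma~\ref{lem:shield}(a) and (c), Theorem~\ref{thm:shield} only requires a $p$-shield for each $1\le p<n/2$ separately. The rest of the paper constructs these.

\section{Realizing finitely many harmonic fields}

Here $2\le p<n/2$. We write $\alpha(z)=\sum z_i\alpha_i$ and $\beta(z)=\sum z_i\beta_i$ for $z\in\R^N$. The \emph{pairing} on a set $A$ is the bilinear form $\int_A\alpha(z)\wedge\beta(z')$. Constants $C$ depend only on $n$ and $N$. We use the averaged Poincar\'e operator of \cite{IL}, which gives the closed forms bounded by $M$ on a ball a bounded equicontinuous family of primitives.

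Theorem~\ref{thm:finite} will follow from two lemmas. The first moves pairing from one cell to its neighbor, and the second produces an island.

\begin{lemma}\label{lem:transfer}
Let $\alpha_i,\beta_i$ be closed and bounded by $M$ on a ball $B$ of radius $r$, cut into halves $B_\pm$ by a hyperplane. Let $b$ be a bilinear form on $\R^N$ of norm at most $M^2r^n$. The forms can be changed in a compact subset of $B$, remaining closed and bounded by $CM$, so that the pairing on $B_\pm$ changes by $\pm b$.
\end{lemma}

\begin{lemma}\label{lem:island}
Let $H$ be a cube of side between $1/2$ and $1$. Let $\alpha_i,\beta_i$ be closed and bounded by $M$ on its $\eps$-neighborhood, with pairing $c\,\delta_{ij}$ on $H$, where $c>0$. The forms can be changed in a compact subset of this neighborhood, remaining closed and $L^2$, so that they are bounded by $CM$ outside $H$ and satisfy $\beta_i=\star\alpha_i$ on $H$ for a bounded metric. The bounds of the metric depend only on $n,N,M,c,\eps$.
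\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Scale to $M=r=1$. Subtracting the differentials of cut-off primitives, we make all the forms vanish on $\frac12B$. By Stokes' theorem the pairing on $B$ is unchanged, so it remains to transfer some other bounded form $b'$. Choose smooth forms $\phi_l,\psi_l$ of degrees $p-1$ and $n-p-1$, supported in the $l$th of $N$ disjoint balls in $\frac12B$ centered on the hyperplane, with $\int_{B_+}d\phi_l\wedge d\psi_l=1$. Add $d\phi_i$ to $\alpha_i$, and add $\sum_lb'_{lj}\,d\psi_l$ to $\beta_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:island}]
A bi-Lipschitz map turns $H$ into the unit ball $B$. Let $u_i,v_i$ be primitives of $\alpha_i,\beta_i$. It suffices to find closed forms which satisfy $\beta_i=\star\alpha_i$ on $B$ and which, on a fixed shell outside $B$, are bounded by $CM$ and have primitives as close to $u_i,v_i$ as we wish, uniformly. Indeed, we can then interpolate the primitives with a fixed cutoff. The same solution serves for all data with nearby primitives, so by the Arzel\`a--Ascoli theorem finitely many metrics serve for all data.

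\emph{Step 1: a Euclidean collar.} Approximate $u_i,v_i$ by polynomial forms with differentials bounded by $2M$. Restore the pairing by replacing the $u_i$ with nearby linear combinations. The equations $d\alpha=0=d\star\alpha$ are radial evolution equations for the tangential parts of $\alpha$ and $\star\alpha$, and they preserve the closedness of those parts. By the Cauchy--Kovalevskaya theorem there are Euclidean harmonic fields near $\partial B$ with Cauchy data $(i^*\alpha_i,i^*\beta_i)$. In a thin enough collar they are bounded by $CM$, and radial integration gives primitives within $CM\operatorname{dist}(\cdot,\partial B)$ of $u_i,v_i$.

After a cutoff, we may thus assume that the forms are smooth and that $\beta_i=\star\alpha_i$ in a closed two-sided collar of $\partial B$. Let $B'\subset B$ be the ball which this collar surrounds. If the collar is thin, the pairing on $B'$ is symmetric and positive definite. A change of basis in $\R^N$ makes it $\delta_{ij}$. The collar is now fixed. We shall change the forms and the metric in $B'$ so that $\sum\|\star\alpha_i-\beta_i\|^2$ becomes arbitrarily small.

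\emph{Step 2: separating the supports.} Triangulate $\partial B'$ with mesh $t$ and uniformly bounded shapes. Let $L$ be the $(p-1)$-skeleton and $L^*$ the dual $(n-1-p)$-skeleton. Each point lies on a segment from $L$ to $L^*$ in the barycentric subdivision, at a parameter $s\in[0,1]$. Reparametrizing these segments gives a map $f$ which collapses $\{s\le2/3\}$ into $L$, and a map $f'$ which collapses $\{s\ge1/3\}$ into $L^*$. Both are homotopic to the identity through uniformly Lipschitz maps which move points by $O(t)$.

In a shell of thickness $t$ inside $\partial B'$, pull back the traces of the $\alpha_i$ by the first homotopy and those of the $\beta_i$ by the second. The forms stay bounded, so the Euclidean error in the shell is $O(t)$. On the inner sphere, for dimensional reasons, the $\alpha_i$ vanish near the closure of $V=\{s<1/2\}$ and the $\beta_i$ have compact support in $V$.

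With a further arbitrarily small error, we may smooth these traces and assume that, for some positive integer $m$, each $m\beta_i$ has an integral class in $H_c^{n-p}(V)\cong H_{p-1}(L)$. The pairing on the remaining ball $B''$ tends to $\delta_{ij}$ as $t\to0$. Replacing the $\alpha_i$ everywhere by nearby linear combinations makes it equal to $\delta_{ij}$, again with a small error.

\emph{Step 3: the sheets.} The group $H_{p-1}(L)$ is generated by boundaries of $p$-simplices. So the class of $m\beta_i$ is represented by a union of oriented $(p-1)$-spheres in $V$. Since $p\ge2$, this union bounds a \emph{connected} oriented $p$-manifold $D_i$, namely a sphere with holes. Since $2p<n$, general position lets us embed the $D_i$ disjointly in $B''$, with their boundaries in $V$.

Extend $\beta_i$ over $B''$ as $1/m$ times a Thom form of $D_i$, after an interpolation in $V\times[0,1]$ inside a collar of $\partial B''$. Extend the $\alpha_j$ to closed forms which vanish on $V\times[0,1]$. The normalization of the pairing gives $\int_{D_i}\alpha_j=m\delta_{ij}$. Because $D_i$ is connected, integration identifies $H^p_c(\operatorname{int}D_i)$ with $\R$. We can therefore change $\alpha_j$ by an exact form so that, on the tube around $D_i$, it is $m\delta_{ij}$ times the pullback of a bump form in a small disc of $D_i$. Over that disc we choose product coordinates $(x,y)$ in which the bump form is a nonnegative multiple of $dx$ and the Thom form is a nonnegative multiple of $dy$.

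Take a smooth metric on $B''$ which is Euclidean in these coordinates. At each point, either all the $\alpha_i$ vanish, or all the $\beta_i$ vanish, or only one pair is nonzero and $\beta_i$ is a positive multiple of $\star\alpha_i$. Put $a^2=\sum|\alpha_i|^2$ and $b^2=\sum|\beta_i|^2$. Since $p\ne n/2$, a conformal change multiplies $\star$ on $p$-forms by $\gamma=(b+\kappa)/(a+\kappa)$, where $\kappa>0$. In the new metric the error on $B''$ is
\[
\int\gamma^{-1}(\gamma a-b)^2=\int\frac{\kappa^2(a-b)^2}{(a+\kappa)(b+\kappa)}\le\kappa\int(a+b),
\]
which tends to zero with $\kappa$.

\emph{Step 4: removing the error.} On the union of $B'$ and the collar, the Hodge decomposition gives $\beta_i-\star\alpha_i=\star\, dw_i+\zeta_i$. Here $w_i$ has zero trace, $\zeta_i$ is closed, and the two terms are orthogonal. So $\alpha_i+dw_i$ is a harmonic field whose star is $\beta_i-\zeta_i$. The corrections are arbitrarily small in $L^2$. By interior regularity in the Euclidean collar, they are arbitrarily small in $C^\infty$ near $\partial B$. They are exact there, with small primitives, so we can cut them off outside $B$.
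\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Divide the unit cube into cubes of side $h$. Those which touch the boundary form the \emph{lining}, and the others form a cube $H$. Join each lining cube $q$ to $H$ by a chain of at most $n$ steps through faces, with bounded overlap. Apply Lemma~\ref{lem:transfer} once on each face used, so that the pairing on every $q$ becomes $K^2|q|\delta_{ij}$. The forms are then bounded by $CK$. The total pairing is unchanged, so the pairing on $H$ is $(1-O(K^2h))\delta_{ij}$. Fix $h$, depending on $n$ and $K$, so that this factor and $|H|$ both exceed $1/2$.

Apply Lemma~\ref{lem:island} to $H$. This changes the pairings on the lining cubes by $O(\eps K^2)$. Their sum is symmetric, because the total pairing and the pairing on $H$ are. Take $\eps$ much smaller than a high power of $h$. Transfers along a spanning tree of the lining then give all its cubes the same pairing $|q|P$, where $P$ is symmetric and close to $K^2\delta_{ij}$. The forms in the lining are still bounded by $CK$.

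After the change of basis $P^{-1/2}$ and a dilation of coordinates, each lining cube carries data satisfying the hypotheses of the theorem with a bound $K_0=K_0(n,N)$. We can therefore repeat the construction indefinitely with the same constants. The islands exhaust the cube up to a null set and carry a bounded metric.

At every stage the forms are closed and have the original traces. On every island and every remaining cube, the squared $L^2$ norms of $\alpha(z)$ and $\beta(z)$ are bounded by a fixed multiple of $\int\alpha(z)\wedge\beta(z)$. These integrals add up to $|z|^2$. A weak limit is thus closed, has the original traces, and satisfies $\beta_i=\star\alpha_i$ on every island.
\end{proof}

\section{Shields in degrees $2\le p<n/2$}

We construct a discrete family of fields with zero Cauchy data at one end, and realize it one simplex at a time.

\begin{proposition}
There is a $p$-shield for each $2\le p<n/2$.
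\end{proposition}

\begin{proof}
Triangulate $\Sigma$ and cut each simplex into cubes. Divide the layer $\Sigma\times[2^{-j-1},2^{-j}]$ into boxes over the $j$th dyadic subdivision, and subdivide barycentrically. This triangulates $\Sigma\times(0,1]$ with finitely many local models up to scale. A simplex $\sigma$ at height $t$ has size $s_\sigma\asymp t$. Let $K$ be the subcomplex $t\le1/2$.

\emph{Forms for chains and cochains.} Let $\lambda_v$ be the barycentric coordinates and $\kappa=1/(2n+2)$. Let $f$ be the Lipschitz map which replaces them by the normalized numbers $(\lambda_v-\kappa)_+$. It preserves each simplex, and maps the contractible open set
\[
V_\sigma=\{\lambda_v<\kappa\text{ for all }v\notin\sigma\}
\]
into $\sigma$. Let $w_\sigma$ be the pullback by $f$ of the Whitney form of $\sigma$.

The compactly supported cohomology of $V_\sigma$ is $\R$ in degree $n$ and zero otherwise. Starting from forms of integral one at the vertices, we can therefore choose bounded forms $\theta_\sigma$, for $\sigma\in K$, which have degree $n-\dim\sigma$, are supported in $V_\sigma$, and satisfy $d\theta_\sigma=\pm\theta_{\partial\sigma}$. With suitable signs, Stokes' theorem and induction on the dimension give
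\begin{equation}\label{eq:biorth}
\int w_\sigma\wedge\theta_{\sigma'}=\delta_{\sigma\sigma'}.
\end{equation}
Using the local models, we arrange $|w_\sigma|\le Cs_\sigma^{-p}$ and $|\theta_\sigma|\le Cs_\sigma^{p-n}$ for $p$-simplices.

\emph{The discrete family.} Put $c_\sigma=s_\sigma^{n-2p}$. Let $\mathcal A$ be the space of coboundaries $a$ of degree $p$ on $K$ for which $\sum c_\sigma a_\sigma\sigma$ is a cycle. Extend each coboundary above $K$ to one which vanishes near $t=1$, by a linear rule involving only its finitely many values at $t=1/2$. For $a\in\mathcal A$ the forms
\[
\alpha(a)=\sum a_\sigma w_\sigma,\qquad \beta(a)=\sum_{\sigma\in K}c_\sigma a_\sigma\theta_\sigma
\]
are closed and vanish near $t=1$.

The pairing on an $n$-simplex $Q$ is a finite sum $\sum m^Q_{\sigma\sigma'}a_\sigma c_{\sigma'}a'_{\sigma'}$, and $\sum_Qm^Q_{\sigma\sigma'}=\delta_{\sigma\sigma'}$ by \eqref{eq:biorth}. Fix a large $R$, exceeding in particular the combinatorial diameter of the part $t\ge1/2$. For $\sigma\in K$, let $\mathcal Q_\sigma$ be the set of $n$-simplices within $R$ steps through faces of those containing $\sigma$.

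We now apply Lemma~\ref{lem:transfer} once on each interior face, to the boundedly many variables $a_\sigma$ which occur there. Transfers among the simplices meeting $\sigma'$ cancel the terms with $\sigma\ne\sigma'$. Transfers within $\mathcal Q_\sigma$ spread the term $c_\sigma a_\sigma a'_\sigma$ evenly over $\mathcal Q_\sigma$. Afterwards the forms on $Q$ depend only on the $a_\sigma$ with $Q\in\mathcal Q_\sigma$, and their pairing is
\[
\sum_{\sigma:\,Q\in\mathcal Q_\sigma}\frac{c_\sigma a_\sigma a'_\sigma}{\#\mathcal Q_\sigma}.
\]
This is an inner product on a space of bounded dimension, and it dominates $|Q|\sup_Q(|\alpha|^2+|\beta|^2)$ up to a uniform constant. So Theorem~\ref{thm:finite} applies to every $Q$ with uniform bounds, and defines a bounded metric on the cylinder.

Suppose $a\in\mathcal A$ has finite energy $\sum c_\sigma a_\sigma^2$. We obtain an $L^2$ harmonic field $\hat\alpha(a)$ such that $\hat\alpha(a)-\alpha(a)$ and $\star\hat\alpha(a)-\beta(a)$ are $L^2$-convergent sums of closed forms with zero traces. Hence $\hat\alpha(a)$ belongs to the second summand of \eqref{eq:shield}.

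\emph{Density.} Let $u$ be a piecewise smooth $(p-1)$-form vanishing for $t\ge1/4$. The forms $du$ are dense in $Z_1^p$ modulo $Z_0^p\cap Z_1^p$. The cochain $a^0_\sigma=\int_\sigma du$ has finite energy. Whitney interpolation and pullback by $f$ each change $du$ by the differential of a form of size $O(t)$, so $\alpha(a^0)-du\in Z_0^p$. Subtract from $a^0$ its energy projection onto the closure of the coboundaries of finitely supported cochains on $K$. The result $a$ lies in $\mathcal A$, and $\alpha(a)-\alpha(a^0)\in Z_0^p$. Thus $\hat\alpha(a)-du\in Z_0^p\cap Z_1^p$. The right side of \eqref{eq:shield} is closed, so \eqref{eq:shield} follows.
\end{proof}

\section{Shields in degree one}

\subsection{Networks}
Let $X=\Sigma\times(\R/2\mathbb Z)$, built from Euclidean unit cubes using a cubulation of $\Sigma$. A constant is \emph{universal} if it depends only on $X$. Let $O\subset\Sigma\times(0,1)$ be open. Its \emph{nodes} are its Whitney cubes: the maximal dyadic cubes $v$ whose distance from $X\setminus O$ is at least ten times their diameter. Write $s_v$ for the side of $v$. Cubes which touch have comparable sides.

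For $U\in H^1(X)$, let $U_v$ be the mean of $U$ on the middle half of $v$. Let $\varphi_v$ be a Whitney partition of unity with $\varphi_v=1$ on that middle half. Define $\pi U$ to be $\sum U_v\varphi_v$ on $O$ and $U$ elsewhere. The Poincar\'e inequality shows that $U-\pi U\in H_0^1(O)$.

An \emph{$R$-network} on $O$ assigns to each node $v$ a set $T_v$ of at most $R$ nodes, connected through faces and containing all nodes which touch $v$. Distinct nodes are neighbors, $v\sim w$, if $w\in T_v$ or $v\in T_w$. Neighbors are joined by a conductance $c_{vw}=c_{wv}$ with $R^{-1}\le c_{vw}s_v^{2-n}\le R$. The energy $\cN(U)=\sum c_{vw}(U_v-U_w)^2$, summed over edges, satisfies
\begin{equation}\label{eq:compare}
C_R^{-1}\int_O|\nabla\pi U|^2\le\cN(U)\le C_R\int_O|\nabla U|^2 .
\end{equation}

\begin{theorem}\label{thm:network}
For every $R$-network on $O$ there is a measurable function $\gamma$, bounded above and below by positive constants, such that for all $F\in H^1(X)$,
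\[
\min_{U\in F+H_0^1(O)}\int_O\gamma|\nabla U|^2=\min_{U\in F+H^1_0(O)}\cN(U).
\]
\end{theorem}

This gives a $1$-shield, as follows. Take $O=\Sigma\times(0,1)$. Join all pairs of nodes which meet $\Sigma\times\{1/2\}$ by unit conductances, and join the other touching pairs by conductances comparable to $s_v^{n-2}$. The edges between the lower and upper halves form a complete bipartite graph. Hence
\[
\cN=\cN_0+\cN_1+c\,(\bar U_0-\bar U_1)^2,
\]
where $\cN_j$ involves only one half and ignores constants, and $\bar U_j$ is the mean over the middle nodes of that half. The trace of $dU$ determines $U$ on each end only up to a constant, and minimizing over these constants removes the last term. By Lemma~\ref{lem:shield}(b), the conformal factor $\gamma^{2/(n-2)}$ defines a $1$-shield. So Theorem~\ref{thm:network} completes the proof of Theorem~\ref{thm:shield}.

In turn, it comes from iterating one refinement step.

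\begin{proposition}\label{prop:refine}
There is a universal $R_0$ with the following property. For every $R$-network on $O$ there are an open set $O'\subset O$ with $|O'|\le|O|/2$, an $R_0$-network $\cN'$ on $O'$, and a function $C_R^{-1}\le\gamma\le C_R$ on $O\setminus O'$, such that $\cN$ and
\[
\mathcal E'(U)=\cN'(U)+\int_{O\setminus O'}\gamma|\nabla U|^2
\]
have the same minimum on each class $F+H_0^1(O)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:network}]
Iteration gives decreasing sets $O_j$ with $|O_j|\to0$, a function $\gamma$ defined almost everywhere with uniform bounds, and energies $\mathcal E_j=\cN_j+\int_{O\setminus O_j}\gamma|\nabla U|^2$. These all have the same minimum $\mu$ on $F+H_0^1(O)$. For fixed $U$, \eqref{eq:compare} gives $\mathcal E_j(U)\to\int_O\gamma|\nabla U|^2$, so this integral is at least $\mu$. The minimizers with $U_j=\pi_jU_j$ are bounded in $H^1$. A weak limit has energy at most $\mu$ on each $O\setminus O_j$, and hence on $O$.
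\end{proof}

We now prove Proposition~\ref{prop:refine}. Constants may depend on $R$ unless they are called universal, but they are uniform over all nodes. When working near a node $v$ we rescale so that $s_v=1$. A small parameter $\eta$ will be fixed first, then a much smaller dyadic $h$. The symbol $o(1)$ refers to $h\to0$ with $\eta$ fixed.

\subsection{Cells and linings}
For each $w\in T_v\setminus\{v\}$, run a thin tube from inside $v$ to inside $w$ through the cubes of $T_v$, crossing only interiors of faces, and transfer this tube to $v$. Since $n\ge3$, the tubes can be taken disjoint, on dyadic grids of bounded fineness, without disconnecting any cube. We obtain closed \emph{cells} $\Omega_v$ with connected interiors. Two cells meet only if they are neighbors. Neighbors share a flat piece of boundary away from all other cells, and in it we choose two disjoint $(n-1)$-cubes, the \emph{pads} $P_{vw}$ and $P_{wv}$.

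Let $G_a$ be the $2\rho s_a$-neighborhood of $\Omega_a$. Choose $\rho$ so small that $G_a$ and $G_b$ are at positive distance unless $a=b$ or $a\sim b$, and that $G_a$ stays away from $P_{vw}$ when $a\ne v,w$. Choose a Lipschitz partition of unity $\omega_a$, supported within distance $\rho s_a$ of $\Omega_a$, with $\omega_a\ge2\theta$ on $\Omega_a$. Here $0<\theta<1/4$ is a constant.

Subdivide each node $v$ into \emph{small cubes} of side $hs_v$, and let $\Gamma=\bigcup\partial\Omega_v$. The \emph{island} $H_v$ is the union of the small cubes in $\Omega_v$ which miss $\Gamma$. For small $h$ it has connected interior. Put $O'=O\setminus\bigcup H_v$, so that $|O'|\le Ch|O|$. The nodes of $O'$ which meet $\Gamma$ are the \emph{wall nodes}, and $S_v$ is the set of those which meet $\Omega_v$. Their sides are comparable to $hs_v$, and $\#S_v\asymp h^{1-n}$.

At the scale of the small cubes there are only finitely many local configurations, and their list is universal. From any $x\in S_v$, at most $n$ steps through small cubes of $\Omega_v$ lead to a face of $H_v$. Near the middle of that face choose a dyadic cube $A\subset\Omega_v\setminus\operatorname{int}H_v$ resting on it, of side a small universal multiple of $s_x$. Its mirror image in $H_v$ is the \emph{electrode} $x^v$. We take these cubes so small that their fourfold enlargements are disjoint and meet no wall node. Join $x$ to a node $x'\subset A$ by a chain of nodes in $\Omega_v$ of universally bounded length.

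For a wall node $x$, let $T_x$ consist of the nodes touching $x$ and the nodes of its chains. For the other nodes use only the touching ones. Call an edge \emph{strong} if it is one of the edges $xx'$, or if it joins two touching nodes inside one of the doubled cubes $2A$. Give an edge $yz$ the conductance $\min(s_y,s_z)^{n-2}$ if it is strong, and $\eps$ times this otherwise. The constant $\eps$ will be universal, so this is an $R_0$-network $\cN'$.

The two ends of every edge meet a common cell. Dividing each conductance equally among such cells gives $\cN'=\sum E_v$. The \emph{terminals} of the cell $v$ are the nodes $x\in S_v$ and the electrodes $x^v$. Minimize $E_v$ over functions which are constant on each electrode and have given terminal values, passing to the completion if necessary. The result is a form $\sum\lambda_{tt'}(U(t)-U(t'))^2$, and truncation shows that $\lambda_{tt'}\ge0$. Let
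\[
\Delta_vU(t)=\sum_{t'}\lambda_{tt'}(U(t)-U(t'))
\]
be its Laplacian, extended by zero to the terminals of other cells.

\begin{lemma}\label{lem:lining}
For a small universal $\eps$ and every $x\in S_v$,
\[
\lambda_{xx^v}\asymp s_x^{n-2},\qquad
\sum_{t\ne x,x^v}(\lambda_{xt}+\lambda_{x^vt})\le\tfrac12\lambda_{xx^v}.
\]
\end{lemma}

\begin{proof}
The sum is the least energy of a function equal to $1$ at $x$ and $x^v$ and to $0$ at the other terminals. Add $\varphi_x$ to a cutoff which is $1$ on $3A$ and $0$ off $4A$. This function does not vary along any strong edge of $E_v$, so the sum is at most $C\eps s_x^{n-2}$. Next, the Poincar\'e inequality for $\pi U$ on $A\cup x^v$ shows that the strong edges alone have energy at least $c\,s_x^{n-2}|U_x-U(x^v)|^2$. Hence $\sum_t\lambda_{x^vt}\ge c\,s_x^{n-2}$. The constants $c$ and $C$ are universal. The upper bound for $\lambda_{xx^v}$ follows by testing with $\varphi_x$.
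\end{proof}

\subsection{Currents on the wall}
We next express the potentials and currents at the wall nodes as linear functions of the old node values $u=(u_a)$. These functions are vectors with one component for each old node. Write $\be_a$ for the standard basis, and identify a wall node with its center.

Each electrode receives a \emph{mass} $m_{v,x}$ and a \emph{target} $\zeta_{v,x}$. If $x$ meets no pad, put
\[
m_{v,x}=\eta h^{n-1}s_v^{n-2},\qquad\zeta_{v,x}=\bar\omega(x)=\sum\omega_a(x)\be_a.
\]
If $x$ is one of the $N_{vw}$ wall nodes meeting $P_{vw}$, put $\bar\omega(x)=\theta\be_v+(1-\theta)\be_w$ and
\[
m_{v,x}=\frac{c_{vw}}{2(1-\theta)N_{vw}},\quad\zeta_{v,x}=\be_v,\qquad
m_{w,x}=\frac{c_{vw}}{2\theta N_{vw}},\quad\zeta_{w,x}=\be_w .
\]
The ideal currents $m_{v,x}(\bar\omega(x)-\zeta_{v,x})$ vanish off the pads, and at each $x$ their sum over $v$ is zero. Through each pad between $v$ and $w$ they carry $\frac12c_{vw}(\be_w-\be_v)$ into the cell $v$.

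Let $\Delta=\sum\Delta_v$, and let $m$ be the function on terminals which is $m_{v,x}$ at $x^v$ and zero at wall nodes.

\begin{lemma}\label{lem:local}
Fix $r>0$. Suppose that $|U|\le1$ and that $(\Delta+m)U=0$ at all terminals within distance $r$ of a terminal $t$ of the cell $v$. Then $U(t)$ and $\Delta_vU(t)$ are $O(h^k)$ for every $k$.
\end{lemma}

\begin{proof}
Extend $U$ to all nodes of $O'$ by minimizing each $E_w$, and let $\mathcal M(U)=\cN'(U)+\sum mU^2$. Every small cube in the lining overlaps a wall node of its own cell. The Poincar\'e inequality, the estimate for strong edges, and $m\asymp h^{n-1}$ at electrodes show that $\sum s_y^nU_y^2$ over such a cube is at most $Ch$ times the part of $\mathcal M(U)$ within distance $Ch$.

Let $\chi$ be a Lipschitz cutoff in the ball of radius $r$, adjusted to be constant on each electrode. Testing the equation with $\chi^2U$ gives
\[
\mathcal M(\chi U)=\sum c_{yz}U_yU_z(\chi_y-\chi_z)^2\le C\sum s_y^nU_y^2,
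\]
where the last sum is over nodes near the support of $\chi$. This is at most $Ch$. It is also at most $Ch$ times the energy in a slightly larger ball. Iterating over nested balls shows that the energy near $t$ is $O(h^k)$ for every $k$. That energy bounds $U(t)$ and $\Delta_vU(t)$ up to fixed powers of $h$.
\end{proof}

\begin{lemma}\label{lem:wall}
There are bounded vectors $W(x)$ and $y_{v,x}$, for $x\in S_v$, whose components vanish except at $v$ and its neighbors and add up to $1$, with the following properties. Use them as the potentials of $x$ and $x^v$, and let $j_v(x)$ and $-g_{v,x}$ be the resulting values of $\Delta_v$ at $x$ and $x^v$. Then
\begin{enumerate}
\item[(a)] $\sum_vj_v(x)=0$ at every wall node;
\item[(b)] $g_{v,x}=m_{v,x}(y_{v,x}-\zeta_{v,x}+o(1))$, uniformly in $x$;
\item[(c)] $\sum_{x\in S_v}m_{v,x}|y_{v,x}-\bar\omega(x)|^2=o(1)$;
\item[(d)] $\sum_{x\in S_v}j_v(x)\wedge W(x)=\sum_{w\sim v}c_{vw}\,\be_w\wedge\be_v$.
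\end{enumerate}
\end{lemma}

\begin{proof}
Run the random walk on terminals with jump rates $\lambda$ and killing rate $m$. By Lemma~\ref{lem:local}, wherever it starts, it is killed with probability at least $1/2$ before leaving a ball of fixed relative size. So it is killed almost surely. Let $Y(t)$ be the expected target at the place of death of the walk started at $t$. The components of $Y$ are nonnegative and add up to $1$, and $(\Delta+m)Y=m\zeta$.

The component $Y_a$ is the limit of the minimizers of $\sum E_v(U)+\sum m(U-\zeta_a)^2$ among functions supported on large finite sets of terminals. Since the ideal currents sum to zero at each wall node, this functional equals, up to a constant,
\begin{multline*}
\sum E_v(U)+\sum m_{v,x}\big(U(x^v)-\bar\omega_a(x)\big)^2\\
+2\sum m_{v,x}(\bar\omega(x)-\zeta_{v,x})_a\big(U(x^v)-U(x)\big).
\end{multline*}
By Lemma~\ref{lem:lining} the last sum is $O(h^{1/2})(\sum E_v)^{1/2}$. Smoothing the jumps of $\bar\omega_a$ over a width $r$ gives a competitor for which the expression is $O(h/r^2+r)$. Take $r=h^{1/3}$. We conclude that $Y_a-\bar\omega_a$ tends to zero in mean square on the electrodes of each cell near $a$. By Lemma~\ref{lem:lining} the same is true on the wall nodes.

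Start with $W=Y$ and $j_v=\Delta_vY$ at the wall nodes. At each $x$, delete from both vectors the components $a$ with $x\notin G_a$, and add them to the component of the cell containing $x$. By Lemma~\ref{lem:local}, applied to sums $\sum\pm Y_a$, this change is $O(h^k)$ for every $k$. It preserves (a) and gives the required supports.

Let $\tau_v$ be the left side of (d) minus the right side. Before the deletion, the symmetry of $\Delta_v$ identifies the left side with $\sum m_{v,x}(Y(x^v)-\zeta_{v,x})\wedge Y(x^v)$. For the ideal currents and the potentials $\bar\omega$, this expression is exactly the right side. So $\tau_v=o(1)$. By (a), $\sum_v\tau_v=0$ in each component. By the choice of the sets $G_a$, the term $\be_a\wedge\be_b$ occurs in $\tau_v$ only if $a\sim b$ and each of $a,b$ is $v$ or a neighbor of $v$.

For each edge $ab$ select an end $a$. We move the term $t\,\be_a\wedge\be_b$ of $\tau_v$ from every cell $v\ne a$ to the cell $a$. The means $\overline W,\overline W'$ of $W$ on the pads $P_{va},P_{av}$ lie exactly on the line through $\be_v$ and $\be_a$, close to two fixed distinct points. So $\be_a=s\overline W+(1-s)\overline W'$ with $s$ bounded. Add to $j_v$, and subtract from $j_a$, the currents $st(\be_b-\be_a)$ and $(1-s)t(\be_b-\be_a)$, spread evenly over these two pads. This changes $\tau_v$ by $-t\,\be_a\wedge\be_b$ and $\tau_a$ by the opposite amount. It preserves (a) and the supports, and changes each current by $o(h^{n-1})$. After all these moves, (d) holds.

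Finally, the matrix $(\lambda_{x\,z^v})_{x,z\in S_v}$ is diagonally dominant by Lemma~\ref{lem:lining}. So there are unique electrode potentials $y_{v,x}$ which produce the currents $j_v$ from the wall potentials $W$. Uniqueness gives their supports and the sums of their components. They differ from $Y(x^v)$ by $o(h)$, and the electrode currents change by $o(h^{n-1})$. This proves (b) and (c).
\end{proof}

\subsection{The islands}
Fix a cell $v$, and drop it from the notation for $m$, $y$ and $g$. Let $\mathcal H_v$ be the space of values $u$, at $v$ and its neighbors, which satisfy $\sum_wc_{vw}(u_w-u_v)=0$. We first absorb the currents $g_x$ by joining the electrodes with wires.

\begin{lemma}\label{lem:wires}
If $\eta$ and then $h$ are small, there are conductances $k_{xz}=k_{zx}\asymp m_xm_z$, for distinct $x,z\in S_v$, such that
\[
\sum_zk_{xz}(y_x-y_z)\cdot u=g_x\cdot u\qquad(u\in\mathcal H_v).
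\]
\end{lemma}

\begin{proof}
Regard $y_x-\be_v$, $\zeta_x-\be_v$ and $g_x$ as functionals on $\mathcal H_v$ modulo constants, and call them again $y_x,\zeta_x,g_x$. The functionals $d_w=\be_w-\be_v$ satisfy the single relation $\sum c_{vw}d_w=0$. So they are the vertices of a simplex $\mathsf T$ which has $0$ well inside it. The right side of Lemma~\ref{lem:wall}(d) vanishes on $\mathcal H_v$. By the symmetry of $\Delta_v$, the currents are therefore in \emph{equilibrium}:
\[
\sum g_x=0,\qquad\sum g_x\wedge y_x=0 .
\]
The currents produced by any symmetric conductances are also in equilibrium. We subtract such currents in three stages, always writing the remainder as $m_x(y_x-\zeta_x)$.

Initially $\zeta_x=o(1)$ on the pads, where the $y_x$ are close in mean square to $(1-\theta)d_w$ on $P_{vw}$ and to $\theta d_w$ on $P_{wv}$. Off the pads the total mass is $O(\eta)$, and $\zeta_x$ is within $o(1)$ of $(1-2\theta)\mathsf T$.

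First join all pairs by $\eta m_xm_z$. This moves the targets by $O(\eta)$.

Next, let $M_w$ be the mass of $P_{vw}$ and $\bar y_w$ the weighted mean of $y$ on it. Each target off the pads is a convex combination $\zeta_x=\sum_wb_{xw}\bar y_w$. Join $x$ to each $z$ on $P_{vw}$ by $m_xb_{xw}m_z/M_w$. This absorbs all the current off the pads, and moves the targets on the pads by $O(\eta)$.

Only the pads remain. Let $M$ be their total mass. By equilibrium, $y$ and $\zeta$ have the same weighted mean on them, and we translate it to $0$. The targets are still $O(\eta)$. The covariance $\sum m_xy_x\otimes y_x$ is uniformly positive, and we use the inner product in which it is the identity. By equilibrium, $T=\sum m_x\zeta_x\otimes y_x$ is symmetric. The conductances
\[
m_xm_z\big(M^{-1}+\zeta_x\cdot y_z+\zeta_z\cdot y_x-Ty_x\cdot y_z\big)
\]
are symmetric, and are positive for small $\eta$. Their sum over $z$ is $m_x$, and their sum against $y_z$ is $m_x\zeta_x$. So they produce exactly the remaining currents.
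\end{proof}

Now $\eta$ and $h$ are fixed. Let $\mathcal R(k)$ be the least energy of the lining together with the wires $k$, as a quadratic form in the potentials on $S_v$. For a conductivity $\gamma$ on $H_v$, let $\mathcal R[\gamma]$ be the corresponding minimum of $E_v+\int_{H_v}\gamma|\nabla U|^2$.

\begin{lemma}\label{lem:device}
For the wires of Lemma~\ref{lem:wires} there is a conductivity $C^{-1}\le\gamma\le C$ on $H_v$ with $\mathcal R[\gamma]=\mathcal R(k)$.
\end{lemma}

\begin{proof}
In block form, $\mathcal R(k)=A-B(D+L_k)^{-1}B^T$, where $L_k$ is the Laplacian of the wires and $A,B,D$ are independent of $k$. The matrix $B=(\lambda_{x\,z^v})$ is invertible, so $k\mapsto\mathcal R(k)$ is injective. Its values are quadratic forms vanishing on constants, and these have the same dimension as the space of wires. So the map is a homeomorphism onto an open set.

Choose disjoint Lipschitz tubes in the interior of $H_v$, one joining each pair of electrodes. Let $\gamma_{k,\kappa}$ be $1/\kappa$ on the electrodes. On each tube let it be the constant which gives the tube the conductance $k_{xz}$ between its ends. Let it be $\kappa$ elsewhere.

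We claim that $\mathcal R[\gamma_{k,\kappa}]\to\mathcal R(k)$ as $\kappa\to0$. For the upper bound, take a function which nearly attains $\mathcal R(k)$, and change it inside $H_v$ so that it is the capacitary potential on each tube. For the lower bound, note that a minimizer has gradient $O(\kappa^{1/2})$ in $L^2$ on the electrodes. Subtracting a function of norm $O(\kappa^{1/2})$ in $H^1$ makes it constant on each of them. The convergence is locally uniform in $k$, because changing the $k_{xz}$ by factors close to $1$ changes all these energies by factors close to $1$.

By Brouwer's theorem, for small $\kappa$ each $\mathcal R(k)$ equals $\mathcal R[\gamma_{k',\kappa}]$ for some $k'$ near $k$, uniformly for $k$ in a compact set of positive wires. Up to scale there are only finitely many lined cells, and Lemma~\ref{lem:wires} confines $k$ to a compact set. So the bounds on $\gamma$ are uniform.
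\end{proof}

\subsection{Comparing the energies}

\begin{proof}[Proof of Proposition~\ref{prop:refine}]
Let $U$ minimize $\cN$ on $F+H_0^1(O)$, and let $u=(U_a)$. Then $u$ restricts to an element of $\mathcal H_v$ for every $v$. Let $U'$ have the wall values $W(x)\cdot u$, minimize $E_v+\int_{H_v}\gamma|\nabla U'|^2$ in each cell, and equal its Whitney interpolant on $O'$. On $\Omega_v$, the $L^2$ norms of $\nabla U'$ and $(U'-u_v)/s_v$ are controlled by the differences $u_w-u_v$. So $U'-U$, together with its quotient by the distance to $X\setminus O$, is square integrable with square integrable gradient for $U'-U$ itself. Cutting off near $\partial O$ gives $U'\in F+H_0^1(O)$.

By Lemmas~\ref{lem:wires} and \ref{lem:device}, the current entering the cell $v$ at $x$ is $j_v(x)\cdot u$. By Lemma~\ref{lem:wall}(a), $U'$ minimizes $\mathcal E'$. Since the net current into each cell is zero, the minimum is $\mathcal B(U,U)$, where
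\[
\mathcal B(U,V)=\sum_v\sum_{x\in S_v}\big(j_v(x)\cdot(U_a)\big)\big(W(x)\cdot(V_a)-V_v\big).
\]

It remains to show that $\mathcal Q=\mathcal B-\cN$ satisfies $\mathcal Q(U,U)=0$, and we prove this for all $U\in H^1(X)$. The form $\mathcal Q$ is a sum over $v$ of terms which involve only the node values at $v$ and its neighbors. Each term is bounded by the $L^2$ norms of the two gradients near $v$. Pairing Lemma~\ref{lem:wall}(d) with the constant vector gives $\sum_xj_v(x)=\sum_wc_{vw}(\be_w-\be_v)$. Together with (a), this shows that $\mathcal Q(U,V)=0$ whenever $U$ or $V$ has only finitely many nonzero node values.

If $U$ and $V$ have disjoint compact supports, only finitely many terms involve both, and we may set the relevant node values of $U$ to zero. So $\mathcal Q(U,V)=0$ in this case too. For Lipschitz $U$, it follows by approximation that the positive and negative parts of $U-c$ are $\mathcal Q$-orthogonal. Thus the fold $U\mapsto|U-c|$ preserves both $\mathcal Q(U,U)$ and $|\nabla U|$. Repeated folding at the middle of the range makes the oscillation of $U$ tend to zero. Each term of $\mathcal Q(U,U)$ then tends to zero, and dominated convergence gives $\mathcal Q(U,U)=0$. Lipschitz functions are dense, which completes the proof.
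\end{proof}

\end{document}
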